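\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent$\#$\textit{#1}}

\title{Sharp convergence rates for the Zig-Zag equation with heavy tails in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Zig-Zag process is a run and tumble dynamics used to sample a probability measure $\pi$ on $\R^d$. For heavy-tailed $\pi$, its exact rate of convergence was known in dimension one. We determine it in every dimension $d\geq2$. For regular polynomial tails, the total variation distance to equilibrium at time $t$ has the exact order of $\pi(|x|>t)$. This gives $t^{-\nu}$ for every multivariate Student law with $\nu>0$ degrees of freedom. For tails like $e^{-|x|^\alpha}$ with $\alpha<1$, the distance lies between $e^{-Ct^\alpha}$ and $e^{-ct^\alpha}$. No process with bounded speed has a better order of convergence. For the lighter tails, the proof relies on a corrected weight of the form used by Bouin, Evans and Ziviani for bacterial chemotaxis.
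\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the \textit{Zig-Zag} equation, which underlies the sampling algorithm of Bierkens, Fearnhead and Roberts \cite{BFR19}. Given a probability measure $\pi(\mathrm dx)=e^{-U(x)}\dd x$ on $\R^d$, it reads
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\sum_{i=1}^d\Big(\lambda_i(x,F_iv)f(t,x,F_iv)-\lambda_i(x,v)f(t,x,v)\Big).
\end{equation}
The velocity belongs to $\cV=\{-1,1\}^d$, the map $F_i$ changes the sign of $v_i$, and
\[
\lambda_i(x,v)=\big(v_i\,\partial_iU(x)\big)_++\gamma_i(x),\qquad \gamma_i\geq0 .
\]
The functions $\gamma_i$ are the \textit{refreshment rates}. The standard algorithm has $\gamma_i=0$.

Equation \eqref{eq:main} describes the law of a Markov process $Z_t=(X_t,V_t)$. The particle runs in a straight line, and the $i$-th coordinate of its velocity \textit{flips} at rate $\lambda_i$. As in chemotaxis, no force acts on the particle. It is confined only because it turns more often when it moves uphill. The steady state $\mu$ is the product of $\pi$ with the uniform law on $\cV$. We write $P_t(z,\cdot)$ for the law of $Z_t$ started at $z=(x,v)$, and
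\[
\cL^*\phi=v\cdot\nabla_x\phi+\sum_{i=1}^d\lambda_i(x,v)\big(\phi(x,F_iv)-\phi(x,v)\big)
\]
for the generator.

A particle with bounded speed cannot fill the region $\{|x|\gg t\}$ by time $t$. The tail of $\pi$ is therefore a lower bound on the distance to equilibrium. In dimension one the Zig-Zag process attains the corresponding exponent, which is twice that of the usual reversible samplers \cite{VR22}. The reason is that a particle heading towards the origin keeps going until it gets there. This is no longer true when $d\geq2$: some coordinates move uphill while others move downhill, and flips never stop. We show that the lower bound is attained nevertheless. The form of our weight for the lighter tails follows the work of Bouin, Evans and Ziviani \cite{BEZ25} on run and tumble equations with sub-exponential steady states. The proof has three ingredients.

\textbf{A weight with a velocity corrector.} In \cite{BEZ25}, a stretched exponential weight is multiplied by a velocity-dependent factor. This turns the bias of the jumps into a negative drift, at the price of a loss of weight $|x|^{\alpha-1}$. The same construction works here as long as the particle flips many times while its distance to the origin doubles. This covers tails lighter than any power.

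\textbf{An $\mathsf L^\infty$ bound relative to the steady state.} For polynomial tails the number of flips per doubling is of order one, and the error terms created by the corrector are as large as the drift. In \cite{BEZ25}, an expansion over the jumps upgrades the Lyapunov estimate to an $\mathsf L^\infty$ bound. We go in the opposite direction. Expanding over the first flip of each coordinate and reversing time, we bound $P_t(z,\cdot)$ pointwise by the steady state, uniformly in $t$. We then deduce a Lyapunov condition from this bound.

\textbf{A Harris-type argument on growing balls.} The Lyapunov condition that we obtain has a small exponent. It is only used to show that the ball of radius $\varepsilon t$ is mixed by time $t$. Combined with the $\mathsf L^\infty$ bound, this yields a recursion between the times $t$ and $2t$ that gives the exact rate, without any loss.

\subsection{Overview of earlier contributions}

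In dimension one, the process was studied by Fontbona, Gu\'erin and Malrieu \cite{FGM16} as a model of chemotaxis, and by Bierkens and Roberts \cite{BR17} as a limit of lifted Metropolis chains. Central limit theorems were proved by Bierkens and Duncan \cite{BD17}. In any dimension, Bierkens, Roberts and Zitt \cite{BRZ19} proved convergence in total variation without refreshment. They also obtained an exponential rate, under a condition which requires $|\nabla U|\to\infty$. For heavy tails the rate cannot be exponential \cite{VR23}.

The closest result is due to Vasdekis and Roberts \cite{VR22}. For the one-dimensional Student law with $\nu$ degrees of freedom, they proved that the polynomial order of convergence is $\nu$. The random walk Metropolis and Langevin algorithms have order $\nu/2$ \cite{JR07}. The argument of \cite{VR22} is one-dimensional, and leaves open whether this gain survives in higher dimension. Roberts and Rosenthal \cite{RR23} gave further polynomial bounds, which for $d\geq2$ concern the bouncy particle sampler.

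A second line of work uses $\mathsf L^2$ hypocoercivity \cite{DMS15,ADNR21}. In this way Andrieu, Dobson and Wang \cite{ADW21} obtained sub-geometric rates for heavy tails in any dimension. Their method needs a refreshment that does not vanish at infinity, and such a refreshment rules out the order $\nu$, see Remark \ref{rem:refresh}. Other works treat heavy tails by modifying the dynamics \cite{VR23,MN26}. To our knowledge, the order of convergence of \eqref{eq:main} was not known for any Student law in dimension $d\geq2$.

Besides \cite{BEZ25}, we borrow the following ideas. Correctors depending on $v_i\partial_iU$ appear in \cite{BRZ19,VR23}. Drift conditions along state-dependent time steps go back to Meyn and Tweedie \cite{MT94}. The time reversal identity \eqref{eq:reverse} is a form of the usual skew detailed balance. Section \ref{sec:harris} is a variant of the sub-geometric Harris theorem \cite{DFG09,CM23}, which we prove directly.

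\subsection{Hypotheses and main results}

The norm $\|\cdot\|$ of a signed measure is the total mass of its absolute value. We set
\[
\Delta(t,z)=\|P_t(z,\cdot)-\mu\|,\qquad \beta(t)=\int\Delta(t,z)\,\mu(\mathrm dz),\qquad \Theta(r)=\pi(|x|>r).
\]
All three are non-increasing in $t$ or $r$. The symbols $\lesssim$ and $\asymp$ hide constants depending only on $d$, $U$ and the $\gamma_i$, unless stated otherwise. The next hypothesis is in force throughout.

\begin{hypothesis}\label{hyp:0}
We have $d\geq2$. The potential $U$ is $\mathcal C^3$ and has a local minimum at which its Hessian is invertible. The $\gamma_i$ are continuous.
\end{hypothesis}

Polynomial tails are described as follows.

\begin{hypothesis}\label{hyp:poly}
There exist $a>0$ and $K,R_0\geq1$ such that, for $|x|\geq R_0$,
\[
x\cdot\nabla U(x)\geq d+a,\qquad |x|\,|\nabla U(x)|+|x|^2|\nabla^2U(x)|+|x|\sum_i\gamma_i(x)\leq K .
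\]
\end{hypothesis}

We assume no symmetry of $U$ and no limiting profile at infinity. The number $a$ may be arbitrarily small. Our first main result gives the exact order of convergence.

\begin{thm}\label{thm:poly}
Assume Hypotheses \ref{hyp:0} and \ref{hyp:poly}.
\begin{enumerate}[label=(\roman*)]
\item For all $z=(x,v)$ and $t\geq0$,
\[
2\,\Theta\big(|x|+\sqrt d\,t\big)\leq\Delta(t,z)\lesssim\frac{\Theta(t)}{\Theta(|x|)} .
\]
In particular $\Delta(t,z)\asymp\Theta(t)$, with constants depending on $z$.
\item For all $t\geq0$, we have $\beta(t)\asymp\Theta(t)$.
\end{enumerate}
\end{thm}

The main example is the Student law with $\nu>0$ degrees of freedom and positive definite scale matrix $\Sigma$,
\begin{equation}\label{eq:student}
U(x)=\frac{d+\nu}2\log\Big(1+\frac{x\cdot\Sigma^{-1}x}{\nu}\Big)+\mathrm{const},\qquad \gamma_i=0 .
\end{equation}
It satisfies Hypothesis \ref{hyp:poly} for any $a<\nu$, and $\Theta(t)\asymp(1+t)^{-\nu}$. The rate is thus exactly $t^{-\nu}$ in every dimension, including the Cauchy case $\nu=1$.

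We turn to tails between polynomial and exponential.

\begin{hypothesis}\label{hyp:sub}
There is a positive non-increasing $\varphi\in\mathcal C^1([0,\infty))$ with $\varphi'=o(\varphi^2)$ at infinity, whose primitive $\Phi(r)=\int_0^r\varphi$ satisfies $\Phi(\xi r)\leq2\Phi(r)$ for some $\xi>2$ and all large $r$. Moreover there exist $K,R_0\geq1$ such that, for $|x|\geq R_0$,
\[
x\cdot\nabla U(x)\geq K^{-1}|x|\,\varphi(|x|),\qquad|\nabla U(x)|\leq K\varphi(|x|),
\]
and $|\nabla^2U(x)|=o(\varphi(|x|)^2)$, $\gamma_i(x)=o(\varphi(|x|))$ as $|x|\to\infty$.
\end{hypothesis}

Up to additive constants, examples are $U=(1+x\cdot\Sigma^{-1}x)^{\alpha/2}$ with $\alpha\in(0,1)$, for which $\Phi(t)\asymp t^\alpha$ at infinity, and $U=\log^p(e+x\cdot\Sigma^{-1}x)$ with $p>1$, for which $\Phi(t)\asymp\log^pt$. Here is our second main result.

\begin{thm}\label{thm:sub}
Assume Hypotheses \ref{hyp:0} and \ref{hyp:sub}. There exist $c,C>0$ such that the following holds.
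\begin{enumerate}[label=(\roman*)]
\item For all $z=(x,v)$ and $t\geq0$,
\[
e^{-C\Phi(|x|)}e^{-C\Phi(t)}\lesssim\Delta(t,z)\lesssim e^{U(x)/2}e^{-c\Phi(t)} .
\]
\item For all $t\geq0$, we have $e^{-C\Phi(t)}\lesssim\beta(t)\lesssim e^{-c\Phi(t)}$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:poly} also locates the threshold for the usual Monte Carlo error estimate.

\begin{cor}\label{cor:clt}
Consider the stationary process for \eqref{eq:student}. Let $g$ be measurable with $|g(x)|\leq C(1+|x|)^k$, where $0\leq2k<\nu$, and set $S_t=\int_0^t(g(X_s)-\pi(g))\dd s$.
\begin{enumerate}[label=(\roman*)]
\item If $\nu>2k+1$, then $t^{-1/2}S_t$ converges in law to a centred, possibly degenerate, Gaussian.
\item If $\nu<2k+1$, $k>0$ and $g(x)=|x|^k$, then $t^{-1}\E S_t^2\to\infty$.
\end{enumerate}
\end{cor}

We do not track the dependence of the constants on $d$, and we do not identify the best $c$ and $C$ in Theorem \ref{thm:sub}. Targets with narrow ridges, where $|\nabla U|$ is much larger than its radial part, are not covered.

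\subsection{Plan of the paper}
Section \ref{sec:Linfty} contains the $\mathsf L^\infty$ bound. In Section \ref{sec:lyap} we establish a Lyapunov condition for each class of tails. The two theorems are proved in Section \ref{sec:harris}, and Corollary \ref{cor:clt} in Section \ref{sec:averages}. Appendix \ref{app} states the two results that we quote.

\section{An $\mathsf L^\infty$ bound via an expansion over the flips}\label{sec:Linfty}

In this section we assume either Hypothesis \ref{hyp:poly} or Hypothesis \ref{hyp:sub}, so that the rates $\lambda_i$ are bounded.

Fix $t>0$ and $z=(x,v)$. A trajectory on $[0,t]$ is determined by its record $\omega=(\omega_1,\dots,\omega_d)$, where $\omega_j\subset(0,t)$ is the finite set of flip times of the $j$-th coordinate. We equip the finite subsets of $(0,t)$ with the sum over $n\geq0$ of the Lebesgue measures on $\{0<t_1<\dots<t_n<t\}$, and we denote by $\ell$ any product of such measures. Velocities are right-continuous. Under $\P_z$, the record has the density
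\begin{equation}\label{eq:density}
p_z(\omega)=\exp\Big(-\int_0^t\sum_j\lambda_j(X_s,V_s)\dd s\Big)\prod_j\prod_{s\in\omega_j}\lambda_j(X_s,V_{s-})
\end{equation}
with respect to $\ell$.

Let $I_t$ be the set of coordinates that flip before time $t$. On $\{I_t=I\}$, the position $X_t$ belongs to the affine space
\[
H_I=\{y\in\R^d:\ y_j=x_j+tv_j\text{ for all }j\notin I\}.
\]
We write $\mathrm dy_I$ for the Lebesgue measure on $H_I$, which is a Dirac mass if $I=\emptyset$.

\begin{prop}\label{prop:Linfty}
Let $\Omega$ be an open set containing $x$, let $\tau$ be the exit time of $X$ from $\Omega$, and suppose that $\lambda_j\leq\Lambda$ on $\Omega\times\cV$ for all $j$. For every $I\subset\{1,\dots,d\}$ and every measurable $g\geq0$,
\[
\E_z\big[g(X_t);\ t<\tau,\ I_t=I\big]\leq\Lambda^{|I|}\int_{H_I}g(y)\,e^{U(x)-U(y)}\dd y_I .
\]
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:Linfty}]
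\step{Step 1: Time reversal.} For all $y\in\R^d$ and $w\in\cV$,
\[
\lambda_j(y,w)-\lambda_j(y,-w)=w_j\,\partial_jU(y),\qquad\lambda_j(y,-F_jw)=\lambda_j(y,w).
\]
We use the first identity in the exponential of \eqref{eq:density} and the second one in the product. For $\ell$-almost every $\omega$, this gives
\begin{equation}\label{eq:reverse}
p_z(\omega)=e^{U(x)-U(X_t)}\exp\Big(-\int_0^t\sum_j\lambda_j(X_s,-V_s)\dd s\Big)\prod_j\prod_{s\in\omega_j}\lambda_j(X_s,-V_s).
\end{equation}

\step{Step 2: Trading the first flips for the final position.} On $\{I_t=I\}$, put $s_j=\min\omega_j$ and $\omega_j'=\omega_j\setminus\{s_j\}$ for $j\in I$. The reference measure becomes $\ell(\mathrm d\omega')\prod_{j\in I}\mathrm ds_j$, restricted to $0<s_j<\min(\omega'_j\cup\{t\})$.

For fixed $\omega'$, the coordinate $X_t^j$ is an affine function of $s_j$ alone, with slope $2v_j$. The final velocity $w=V_t$ depends only on $\omega'$ and takes at most $2^{|I|}$ values. We change variables from $(s_j)_{j\in I}$ to $y=X_t\in H_I$. On $\{t<\tau\}$, each factor of \eqref{eq:reverse} at a time $s_j$ is at most $\Lambda$. Hence
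\begin{equation}\label{eq:J}
\E_z\big[g(X_t);\ t<\tau,\ I_t=I\big]\leq\Big(\frac\Lambda2\Big)^{|I|}\sum_w\int_{H_I}g(y)\,e^{U(x)-U(y)}J(y,w)\dd y_I,
\end{equation}
where
\[
J(y,w)=\int_{A(y,w)}\exp\Big(-\int_0^t\sum_j\lambda_j(X_s,-V_s)\dd s\Big)\prod_{j\in I}\prod_{s\in\omega'_j}\lambda_j(X_s,-V_s)\ \ell(\mathrm d\omega').
\]
Here $A(y,w)$ is the set of $\omega'$ for which some choice of the $s_j$, necessarily unique, leads to $Z_t=(y,w)$. It remains to prove that $J\leq1$.

\step{Step 3: An auxiliary process.} We let $s$ decrease from $t$ to $0$, starting from $(X_t,V_t)=(y,w)$, with $\mathrm dX_s/\mathrm ds=V_s$. The coordinates $j\notin I$ keep the velocity $v_j$. A coordinate $j\in I$ is called free until the first instant, in this backward direction, at which $X_s^j=x_j+sv_j$. While it is free, it flips spontaneously at rate $\lambda_j(X_s,-V_s)$. At that instant its velocity is set to $v_j$ and it never flips again. The record $\omega'$ of the spontaneous flips has the probability density
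\begin{equation}\label{eq:aux}
\exp\Big(-\int_0^t\sum_{j\text{ free at }s}\lambda_j(X_s,-V_s)\dd s\Big)\prod_{j\in I}\prod_{s\in\omega'_j}\lambda_j(X_s,-V_s).
\end{equation}

Now let $\omega'\in A(y,w)$. The forward trajectory satisfies $v_j(X_s^j-x_j)=s$ for $s\leq s_j$, and $v_j(X_s^j-x_j)<s$ for $s>s_j$. It therefore coincides with the auxiliary trajectory with record $\omega'$, in which $j$ stops being free at time $s_j$. So the integrand of $J$ is at most \eqref{eq:aux}, and $J\leq1$. We conclude by \eqref{eq:J}.
\end{proof}

The minorisation condition of Harris' theorem will be replaced by the following lemma.

\begin{lem}\label{lem:local}
For every $R>0$, we have $\sup_{|x|\leq R,\,v\in\cV}\Delta(t,z)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:local}]
Both classes of tails satisfy the growth condition of Theorem \ref{thm:BRZ}, see \eqref{eq:UPhi} and \eqref{eq:u} below. Given $z_0$ and $\varepsilon>0$, we can thus choose $t$ with $\Delta(t,z_0)\leq\varepsilon$. Let $Q(z,\cdot)=\P_z(Z_t\in\cdot\,,\ |I_t|=d)$. The measure $P_t(z_0,\cdot)-Q(z_0,\cdot)$ is carried by finitely many hyperplanes, so its mass is at most $\varepsilon$.

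Let $z\to z_0$ with $v$ fixed. Then $p_z\to p_{z_0}$ pointwise, hence in $\mathsf L^1(\ell)$ by Scheff\'e's lemma. For a given record, changing $x$ only translates $X_t$. Moreover $Q(z_0,\cdot)$ has a density by Proposition \ref{prop:Linfty}, and translations are continuous in $\mathsf L^1$. It follows that $\|Q(z,\cdot)-Q(z_0,\cdot)\|\to0$, and so $\limsup_{z\to z_0}\Delta(t,z)\leq3\varepsilon$. Since $\Delta$ is non-increasing in time, compactness gives the claim.
\end{proof}

\section{Lyapunov conditions}\label{sec:lyap}

We write $\tau_\rho=\inf\{t\geq0:|X_t|\leq\rho\}$. For each class of tails, we find a radius $R_1$ and a bound on the return time $T=\tau_{R_1}$.

\subsection{A sub-exponential weight}

Assume Hypothesis \ref{hyp:sub}. Since $(1/\varphi)'\to0$, we have $r\varphi(r)\to\infty$. Integrating along rays, we find $C_0>0$ such that
\begin{equation}\label{eq:UPhi}
K^{-1}\Phi(|x|)-C_0\leq U(x)\leq K\Phi(|x|)+C_0,\qquad \lim_{r\to\infty}\frac{\Phi(r)}{\log r}=\infty .
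\end{equation}

\begin{prop}\label{prop:weight}
Let $\theta=\frac1{2d}$ and $\delta=\frac1{16dK}$, and define
\[
m(x,v)=\Big(1+\theta\sum_{i=1}^d\psi(b_i)\Big)e^{\theta U(x)},\qquad b_i=\frac{v_i\,\partial_iU(x)}{\varphi(|x|)},\qquad\psi(b)=\frac b{\delta+|b|}.
\]
Then $\frac12e^{\theta U}\leq m\leq\frac32e^{\theta U}$, and there is $R_1$ such that
\begin{equation}\label{eq:drift}
\cL^*m\leq-\frac1{12dK}\,\varphi(|x|)\,m\qquad\text{for }|x|\geq R_1 .
\end{equation}
As a consequence there is $c_2>0$ such that, for all $z$ and $t$,
\begin{equation}\label{eq:Tsub}
\P_z(T>t)\lesssim e^{U(x)/2}e^{-c_2\Phi(t)} .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:weight}]
The function $\psi$ is odd and $\mathcal C^1$, with $|\psi|\leq1$ and $|\psi'|\leq1/\delta$. This gives the bounds on $m$. For $|x|\geq R_0$ we have $|b_i|\leq K$ and $\sum_i|b_i|\geq1/K$. Moreover
\[
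|v\cdot\nabla_xb_i|\lesssim\frac{|\nabla^2U|+|\varphi'|}{\varphi}=o(\varphi).
\]
The flip $F_i$ changes the sign of $b_i$ and fixes the other $b_j$. Since $\gamma_i=o(\varphi)$, we get
\[
\frac{\cL^*m}{\theta\varphi\,e^{\theta U}}=\sum_i\big(b_i-2(b_i)_+\psi(b_i)\big)+\theta\sum_{i,j}b_i\,\psi(b_j)+o(1).
\]
One checks that $b-2b_+\psi(b)\leq-|b|+2\delta$ for all $b\in\R$. The right-hand side is therefore at most
\[
-\frac12\sum_i|b_i|+2d\delta+o(1)\leq-\frac1{4K}
\]
for large $|x|$. This proves \eqref{eq:drift}.

Put $c=1/(12dK)$. By \eqref{eq:drift}, the process $m(Z_t)\exp(c\int_0^t\varphi(|X_s|)\dd s)$, stopped at $T$, is a supermartingale. Since $|X_s|\leq|x|+\sqrt d\,s$ and $\varphi$ is non-increasing,
\[
\int_0^t\varphi(|X_s|)\dd s\geq\frac{\Phi(t)-\Phi(|x|)}{\sqrt d}.
\]
With $c_2=c/\sqrt d$, we obtain $\P_z(T>t)\lesssim m(z)\,e^{c_2\Phi(|x|)}e^{-c_2\Phi(t)}$. Both $m(z)$ and $e^{c_2\Phi(|x|)}$ are $\lesssim e^{U(x)/4}$, by $\theta\leq1/4$ and \eqref{eq:UPhi}. This is \eqref{eq:Tsub}.
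\end{proof}

\subsection{A polynomial weight}

Assume Hypothesis \ref{hyp:poly}, and set $R_1=4R_0$. Here is the goal of this subsection.

\begin{prop}\label{prop:polyweight}
Let $\kappa=\min(1,a/2)$. There exist $M>0$ and $\eta<1$ such that, for $r=|x|\geq R_1$, the stopping time $\sigma=\min(\tau_{r/2},Mr)$ satisfies
\begin{equation}\label{eq:polydrift}
\E_z|X_\sigma|^\kappa\leq\eta\,r^\kappa .
\end{equation}
As a consequence, for all $z$ and $t>0$,
\begin{equation}\label{eq:Tpoly}
\P_z(T>t)\lesssim(|x|/t)^\kappa .
\end{equation}
\end{prop}

We first record some properties of $\pi$. Let $u(r)=U(r,0,\dots,0)$. Since $d\geq2$, we can integrate $\nabla U$ along great circles as well as along rays. This gives $C_0>0$ such that, for all $x$ and all $R\geq r\geq R_0$,
\begin{equation}\label{eq:u}
|U(x)-u(|x|)|\leq C_0,\qquad(d+a)\log\frac Rr\leq u(R)-u(r)\leq K\log\frac Rr .
\end{equation}
Let $H$ be an affine subspace of dimension $k\leq d$. Summing over dyadic shells, we find for $R\geq R_0$, uniformly in $H$,
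\begin{equation}\label{eq:plane}
\int_{H\cap\{|y|>R\}}e^{-U}\lesssim R^ke^{-u(R)},\qquad\Theta(R)\asymp R^de^{-u(R)} .
\end{equation}
In particular there is $c_1>0$ such that
\begin{equation}\label{eq:doubling}
\frac{\Theta(R)}{\Theta(r)}\lesssim\Big(\frac rR\Big)^a\quad\text{for }R\geq r\geq R_0,\qquad\Theta(2r)\geq c_1\Theta(r)\quad\text{for }r\geq0 .
\end{equation}

The first lemma says that the particle rarely moves far outwards.

\begin{lem}\label{lem:tail}
Let $r=|x|$. Uniformly in $t\geq0$, we have
\begin{align}
\P_z\big(t<\tau_{r/2},\ |X_t|>R\big)&\lesssim\Theta(R)/\Theta(r)&&\text{if }R\geq r\geq2R_0,\label{eq:tail1}\\
\P_z\big(|X_t|>R\big)&\lesssim\Theta(R)/\Theta(r)&&\text{for all }R,r\geq0.\label{eq:tail2}
\end{align}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:tail}]
Apply Proposition \ref{prop:Linfty} with $\Omega=\{|y|>r/2\}$ and $\Lambda=2K/r$. By \eqref{eq:u} and \eqref{eq:plane}, the left-hand side of \eqref{eq:tail1} is
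\[
\lesssim\sum_{k=0}^d\Big(\frac Rr\Big)^ke^{u(r)-u(R)}\lesssim\frac{\Theta(R)}{\Theta(r)} .
\]

The bound \eqref{eq:tail2} is trivial if $R\leq\max(r,R_0)$. Otherwise fix $R$, and let $h(r)$ be the supremum of $\P_z(|X_t|>R)$ over $t\geq0$ and $|x|=r$. For $r\leq2R_0$, Proposition \ref{prop:Linfty} with $\Omega=\R^d$ gives $h(r)\lesssim\Theta(R)$. For $2R_0\leq r\leq R$, the strong Markov property at $\tau_{r/2}$ and \eqref{eq:tail1} give
\[
h(r)\leq C\,\frac{\Theta(R)}{\Theta(r)}+h(r/2).
\]
We iterate this inequality. The resulting series is geometric, because $1/\Theta(2^{-n}r)\lesssim2^{-na}/\Theta(r)$ as long as $2^{-n}r\geq R_0$.
\end{proof}

The second lemma says that it always has some chance to move inwards at a speed of order one.

\begin{lem}\label{lem:descent}
For every $A\geq1$ there exist $M_A>0$ and $p_A\in(0,1)$ such that, for all $r\geq R_1$ and all $z'=(x',v')$ with $|x'|\leq Ar$,
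\[
\P_{z'}\big(\tau_{r/2}\leq M_Ar\big)\geq p_A .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:descent}]
\step{Step 1: One move downhill.} We claim that there are $h,p\in(0,1)$ such that, for $\rho=|x|\geq2R_0$,
\begin{equation}\label{eq:onestep}
\P_z\big(U(X_{h\rho})\leq U(x)-h/4\big)\geq p .
\end{equation}
Put $\varepsilon=4K\sqrt d\,h$, and take $h$ so small that $\varepsilon\leq1/(10dK)$. Up to time $h\rho$, the particle stays in the ball $B$ of centre $x$ and radius $\sqrt d\,h\rho\leq\rho/2$. Let $G=\rho\nabla U(x)$, so that $\sum_i|G_i|\geq1$. On $B$ we have
\[
|\rho\nabla U-G|\leq\varepsilon,\qquad|\nabla U|\leq\frac{2K}\rho,\qquad\sum_j\lambda_j\leq\frac{2\sqrt d\,K}\rho .
\]
Let $I=\{i:v_iG_i>2\varepsilon\}$, and let $w$ be obtained from $v$ by flipping the coordinates in $I$. Then $w_iG_i\leq-|G_i|+4\varepsilon$ for every $i$. Hence, on $B$,
\[
\rho\,w\cdot\nabla U\leq-1+5d\varepsilon\leq-\tfrac12 .
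\]

Consider the event that each $i\in I$ flips exactly once before time $\varepsilon h\rho$, and that no other flip occurs before time $h\rho$. Until it flips, a coordinate $i\in I$ has rate at least $\varepsilon/\rho$. By \eqref{eq:density}, this event has probability at least $p=(\varepsilon^2h)^de^{-2\sqrt dKh}$. On this event,
\[
U(X_{h\rho})-U(x)\leq2\sqrt d\,K\varepsilon h-\tfrac12(1-\varepsilon)h\leq-h/4 .
\]
This proves \eqref{eq:onestep}.

\step{Step 2: Iteration.} Suppose $|x'|>r/2$, since otherwise there is nothing to prove. We apply \eqref{eq:onestep} at the times $t_0=0$, $t_{k+1}=t_k+h|X_{t_k}|$, as long as $|X_{t_k}|>r/2$. After $k$ successful moves,
\[
U(X_{t_k})\leq u(Ar)+C_0-kh/4 .
\]
By \eqref{eq:u} this implies $|X_{t_k}|\leq Ae^{2C_0}r$. If moreover $|X_{t_k}|>r/2$, then $U(X_{t_k})\geq u(Ar)-K\log(2A)-C_0$, which forces $kh/4\leq2C_0+K\log(2A)$. Let $n$ be an integer violating this last inequality. At most $n$ successful moves bring the particle into the ball of radius $r/2$. We can take $p_A=p^n$ and $M_A=nhAe^{2C_0}$.
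\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:polyweight}]
\step{Step 1: The time needed to halve the radius.} Let $S(t)=\P_z(\tau_{r/2}>t)$. By \eqref{eq:tail1} and \eqref{eq:doubling}, there is $C_1$ such that
\begin{equation}\label{eq:A}
\P_z\big(t<\tau_{r/2},\ |X_t|>Ar\big)\leq C_1A^{-a}\qquad\text{for all }A\geq1,\ t\geq0 .
\end{equation}
The Markov property at time $t$ and Lemma \ref{lem:descent} then give
\[
S(t+M_Ar)\leq S(t)-p_A\big(S(t)-C_1A^{-a}\big).
\]
Hence $S(nM_Ar)\leq(1-p_A)^n+C_1A^{-a}$. Choosing first $A$ and then $n$ large, we see that $S(Mr)\to0$ as $M\to\infty$, uniformly in $z$ with $|x|\geq R_1$.

\step{Step 2: The drift.} On $\{\tau_{r/2}\leq Mr\}$ we have $|X_\sigma|=r/2$. On the complement we split according to whether $|X_{Mr}|\leq Ar$, and we integrate the tail bound \eqref{eq:A}. Since $\kappa<a$, this gives
\[
r^{-\kappa}\,\E_z|X_\sigma|^\kappa\leq2^{-\kappa}+A^\kappa S(Mr)+CA^{\kappa-a},
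\]
with $C$ independent of $A$ and $M$. We obtain \eqref{eq:polydrift} by taking $A$ large and then $M$ large.

\step{Step 3: The return time.} Let $\sigma_0=0<\sigma_1<\cdots$ be the successive iterates of $\sigma$. Put $r_n=|X_{\sigma_n}|$, and stop at the first index $N$ with $r_N\leq R_1$. By \eqref{eq:polydrift} and the strong Markov property, $\E_z[r_n^\kappa;\,n<N]\leq\eta^n|x|^\kappa$. In particular $N<\infty$ almost surely, and $T\leq M\sum_{n<N}r_n$. Since $\kappa\leq1$,
\[
\E_zT^\kappa\leq\frac{M^\kappa}{1-\eta}\,|x|^\kappa .
\]
Markov's inequality gives \eqref{eq:Tpoly}.
\end{proof}

\section{Convergence via a Harris-type argument}\label{sec:harris}

Let $D(t)$ be the supremum of $\Delta(t,z)$ over $|x|\leq R_1$. It is non-increasing, and tends to $0$ by Lemma \ref{lem:local}. We use three elementary inequalities. The strong Markov property at $T$ gives
\begin{equation}\label{eq:H1}
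\Delta(t+s,z)\leq D(t)+2\,\P_z(T>s).
\end{equation}
The signed measure $P_t(z,\cdot)-\mu$ has zero mass and $\mu$ is invariant, so
\begin{equation}\label{eq:H2}
\Delta(t+s,z)\leq\int\Delta(s,z')\,\big|P_t(z,\cdot)-\mu\big|(\mathrm dz').
\end{equation}
Finally $|X_t|\leq|x|+\sqrt d\,t$, so that
\begin{equation}\label{eq:H3}
\Delta(t,z)\geq2\,\Theta\big(|x|+\sqrt d\,t\big).
\end{equation}
The last inequality holds for any process with speed at most $\sqrt d$ and target $\pi$.

\begin{proof}[\bf Proof of Theorem \ref{thm:poly}]
The lower bounds follow from \eqref{eq:H3} and \eqref{eq:doubling}.

\step{Step 1: Mixing on growing balls.} By \eqref{eq:H1} and \eqref{eq:Tpoly}, we have $\Delta(t,z')\leq D(t/2)+C(|x'|/t)^\kappa$. With $c_1$ as in \eqref{eq:doubling}, we can thus fix $\varepsilon\in(0,1)$ and $t_0>0$ such that
\[
\Delta(t,z')\leq\frac{c_1}2\qquad\text{for }t\geq t_0,\ |x'|\leq\varepsilon t .
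\]
We insert this in \eqref{eq:H2} with $s=t$, and use $\Delta\leq2$ where $|x'|>\varepsilon t$. For all $z$ and $t\geq t_0$, we find
\begin{equation}\label{eq:rec}
\Delta(2t,z)\leq\frac{c_1}2\,\Delta(t,z)+2\,\P_z(|X_t|>\varepsilon t)+2\,\Theta(\varepsilon t).
\end{equation}

\step{Step 2: Solving the recursion.} By \eqref{eq:tail2} and \eqref{eq:doubling}, the last two terms are $\lesssim\Theta(2t)/\Theta(|x|)$. Let $q(t)=\Delta(t,z)\,\Theta(|x|)/\Theta(t)$. Since $\Theta(2t)\geq c_1\Theta(t)$, we obtain
\[
q(2t)\leq\tfrac12q(t)+C\qquad\text{for }t\geq t_0,
\]
with $C$ independent of $z$. Moreover $q\leq2/\Theta(2t_0)$ on $[0,2t_0]$. So $q$ is bounded uniformly in $t$ and $z$, which proves (i).

Integrating \eqref{eq:rec} against $\mu$ gives $\beta(2t)\leq\frac{c_1}2\beta(t)+4\Theta(\varepsilon t)$. The same argument applied to $\beta/\Theta$ proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sub}]
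The function $\Phi$ is concave with $\Phi(0)=0$, hence subadditive. By \eqref{eq:UPhi}, the mass of a unit ball centred at distance $R+1$ gives $\Theta(R)\gtrsim e^{-K\Phi(R)}$. Together with \eqref{eq:H3}, this proves the lower bounds.

\step{Step 1: A quadratic recursion.} By \eqref{eq:UPhi}, the integrals of $e^{-U/2}$ over the spaces $H_I$ are uniformly bounded. Proposition \ref{prop:Linfty} with $\Omega=\R^d$ then shows that
\[
\sup_{t\geq0}\ \sup_{|x|\leq R_1}\E_ze^{U(X_t)/2}<\infty,
\]
and we also have $\pi(e^{U/2})<\infty$. For $|x|\leq R_1$, we combine \eqref{eq:H2}, \eqref{eq:H1} and \eqref{eq:Tsub} to get
\[
\Delta(2t+s,z)\leq\int\Big(D(t)+Ce^{U(x')/2}e^{-c_2\Phi(s)}\Big)\big|P_t(z,\cdot)-\mu\big|(\mathrm dz')\leq D(t)^2+C_3e^{-c_2\Phi(s)} .
\]
Take $s=(\xi-2)t$. By concavity, $\Phi(s)\geq\min(1,\xi-2)\Phi(t)$. Hence, for some $c_3>0$,
\[
D(\xi t)\leq D(t)^2+C_3e^{-c_3\Phi(t)} .
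\]

\step{Step 2: Solving the recursion.} Fix $t_0$ such that $D(t_0)\leq\frac14$ and such that, for $t\geq t_0$,
\[
C_3e^{-c_3\Phi(t)/2}\leq\tfrac14,\qquad\Phi(\xi t)\leq2\Phi(t).
\]
Then choose $c_4\in(0,c_3/4]$ with $e^{-c_4\Phi(t_0)}\geq\frac12$, and put $t_n=\xi^nt_0$. We claim that $D(t_n)\leq\frac12e^{-c_4\Phi(t_n)}$. This holds for $n=0$. If it holds for $n$, then
\[
D(t_{n+1})\leq\tfrac14e^{-2c_4\Phi(t_n)}+\tfrac14e^{-c_3\Phi(t_n)/2}\leq\tfrac12e^{-2c_4\Phi(t_n)}\leq\tfrac12e^{-c_4\Phi(t_{n+1})} .
\]
By monotonicity, $D(t)\lesssim e^{-c_4\Phi(t)/2}$ for all $t\geq0$. The upper bound in (i) now follows from \eqref{eq:H1}, \eqref{eq:Tsub} and $\Phi(t/2)\geq\Phi(t)/2$. Integrating it against $\mu$ gives the upper bound in (ii).
\end{proof}

\section{Time averages and the effect of refreshment}\label{sec:averages}

\begin{proof}[\bf Proof of Corollary \ref{cor:clt}]
Let $Y_n=S_{n+1}-S_n$. By the Markov property, the strong mixing coefficient of this stationary sequence at lag $n\geq1$ is at most $\beta(n-1)\lesssim n^{-\nu}$. If $\nu>2k+1$, there is $q>2$ with $kq<\nu$ and $\nu(1-2/q)>1$. Then $\E|Y_0|^q<\infty$, and Theorem \ref{thm:ibragimov} applies. Since $S_t-S_{\lfloor t\rfloor}$ is bounded in $\mathsf L^1$, this proves (i).

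For (ii), note that on $\{|X_0|>2\sqrt d\,t\}$ we have $|X_s|\geq t$ for all $s\leq t$. On this event $S_t\geq t^{1+k}/2$ for large $t$. Hence $\E S_t^2\gtrsim t^{2+2k-\nu}$, and $2+2k-\nu>1$.
\end{proof}

\begin{remark}\label{rem:refresh}
The decay of $\gamma_i$ in Hypothesis \ref{hyp:poly} cannot be dropped, because of the following standard diffusive estimate. Take $U$ as in \eqref{eq:student}, but with $\gamma_i\equiv\gamma>0$. Put $y=x+v/(2\gamma)$ and $h_n=(1+|y|^2)^n$. The flip $F_i$ changes $y_i$ by $-v_i/\gamma$, so Taylor's formula gives
\[
\cL^*h_n=-\frac1\gamma\sum_i(v_i\partial_iU)_+\,v_i\,\partial_{y_i}h_n+O(h_{n-1})=O(h_{n-1}).
\]
By induction, $\E_z|X_t|^{2n}\leq C_{n,z}t^n$ for $t\geq1$. Let $R=t^{1/2+\varepsilon}$ and take $n$ large. For large $t$ we get $\P_z(|X_t|>R)\leq\Theta(R)/2$, and therefore $\Delta(t,z)\geq\Theta(R)\asymp t^{-\nu/2-\nu\varepsilon}$. With constant refreshment, the order of convergence is thus at most $\nu/2$.
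\end{remark}

\appendix

\section{Reminder on two known results}\label{app}

The first result is the qualitative ergodic theorem for the Zig-Zag process. It is used only in Lemma \ref{lem:local}.

\begin{thm}[Bierkens, Roberts and Zitt {\cite[Theorem 1]{BRZ19}}]\label{thm:BRZ}
Suppose that the rates are continuous, that $U$ is $\mathcal C^3$ and has a non-degenerate local minimum, and that $U(x)\geq c\log|x|-c'$ for some $c>d$ and $c'\in\R$. Then $\|P_t(z,\cdot)-\mu\|\to0$ as $t\to\infty$, for every $z$.
\end{thm}

The second one is used only in Corollary \ref{cor:clt}.

\begin{thm}[Ibragimov \cite{I62}]\label{thm:ibragimov}
Let $(Y_n)$ be a centred stationary sequence with strong mixing coefficients $\alpha(n)$. Suppose that $\E|Y_0|^q<\infty$ and $\sum_n\alpha(n)^{1-2/q}<\infty$ for some $q>2$. Then $n^{-1/2}\sum_{j<n}Y_j$ converges in law to a centred, possibly degenerate, Gaussian.
\end{thm}

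\end{document}
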